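# Fully bubbling solutions of Toda systems: complete balancing conditions, next-order asymptotics and existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Wei and Zhang proved a mass estimate, a location estimate and $2n-2$ "$\partial_z^2$ conditions" for fully bubbling solutions of the $SU(n+1)$ Toda system. For every complex simple Lie algebra $\mathfrak g$ of rank $n$, we compute the next term in both estimates and find $\dim\mathfrak g-3n$ conditions, which is $n(n-1)$ for $SU(n+1)$. We prove that the resulting list is complete when the weights may vary along the sequence. We also construct fully bubbling solutions with fixed weights and without symmetry. For $SU(3)$ we replace the $\partial_z^2$ condition by a sharp inequality that involves only the weights.

## 1. Introduction

### 1.1 Setting

Let $(M,g)$ be a closed connected Riemann surface of area one, with curvature $K$ and mean-zero Green function $G$. Let $A=(a_{ij})$ be the Cartan matrix of $\mathfrak g$. Choose $d_i>0$ with $d_ia_{ij}=d_ja_{ji}$, taking $d_i=1$ for $SU(n+1)$. Put
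$$N_i=2\sum_j(A^{-1})_{ij},\qquad m_i=4\pi N_i,$$
so that $(Am)_i=8\pi$. For smooth positive weights $h_i$ and constants $\rho_i>0$, consider
$$\Delta_gu_i+\sum_ja_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}}-1\Big)=0,\qquad\int_Mu_i=0.\tag{1}$$
Set $\Lambda_i=\rho_i/\int_Mh_ie^{u_i}$ and $\mu_i=\Lambda_ih_ie^{u_i}dV$. Then (1) reads $u=AG\mu$, where $G\mu=\int G(\cdot,x')\,d\mu(x')$, and $\rho=\mu(M)$. Products and exponentials of vectors are taken componentwise.

A *bubble* is a solution of $\Delta U+Ae^U=0$ on $\mathbb C$ with $e^U\in L^1$.

Fix distinct points $p_1,\dots,p_L$ and holomorphic charts in which $g=e^{\psi_t}|dz|^2$ and $\psi_t(p_t)=0$. We identify points with their coordinates. The operators $\nabla$, $\Delta$ and $\partial=\partial_z$ are Euclidean.

**Definition.** Consider a sequence of solutions of (1) with $\rho^k$ bounded and $h^k\to h$ in $C^2$, where $h$ is smooth and positive. It is *fully bubbling at $p$* if:

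- the densities of $\mu^k$ are locally uniformly bounded off $\{p_1,\dots,p_L\}$;
- for each $t$ there are $q_t^k\to p_t$ and $\epsilon_t^k\to0$ such that, in the variable $y=(z-q_t^k)/\epsilon_t^k$, we have $\mu^k=e^{V_t^k}dy$ with $V_t^k$ converging locally uniformly to a bubble.

We usually omit $k$. Put $G_{ts}=G$ for $s\ne t$, and $G_{tt}(x,x')=G(x,x')+\frac1{2\pi}\log|x-x'|$. Define
$$H_{i,t}=\log h_i+\psi_t+8\pi\sum_{s=1}^LG_{ts}(\cdot,q_s),\qquad Q_{i,t}(y)=\tfrac12\nabla^2H_{i,t}(q_t)[y,y].$$
Then $\Delta H_{i,t}=e^{\psi_t}l_i$, where $l_i=\Delta_g\log h_i+8\pi L-2K$. We write $\ell=\log(1/\epsilon)$ and $\langle y\rangle=1+|y|$.

### 1.2 Previous results

For $n=1$, sharp estimates are due to Chen and Lin [CL], the $\epsilon^2$ term of the mass is computed in [BJLY], and constructions go back to [BP].

For systems, Jost, Lin and Wang [JLW] proved that fully bubbling solutions stay within $O(1)$ of a bubble. Lin, Wei and Zhao [LWZhao] for $SU(3)$, and Lin, Wei and Zhang [LWZ] for $SU(n+1)$, proved:

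1. $\rho_i-Lm_i=\sum_tC_{i,t}\,l_i(q_t)\,\epsilon^2\ell+O(\epsilon^2)$ with $C_{i,t}\asymp1$;
2. $\nabla H_{i,t}(q_t)=O(\epsilon)$;
3. $2n-2$ relations, up to $O(\epsilon)$, between the Hessians of the $\log h_i$ and integrals of the unknown bubble.

Ao [Ao] treated $B_2$. Zhang [Z] obtained gradient estimates at a singular source.

These are necessary conditions. Hu and Zhu [HZ] list constructions of full blow-up that reduce to the scalar equation, and describe the general case as largely unresolved. I also recall a preprint of C.-S. Lin and S. Yan on fully bubbling $SU(3)$ solutions on a torus, which I have not been able to consult. The recent degree formula [LLWYZ] uses a Hessian inequality of a similar flavour to (3) below, but at blow-up points of a different type, with masses $(8\pi,4\pi)$.

### 1.3 New results

Section 2 parametrizes the bubbles as $U(b,c)$, with $b\in\mathbb R^n$ and $c=(P,c')$, where
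$$U_i=-4\log|y|+b_i+o(1),\qquad P_i=\int ye^{U_i}dy\in\mathbb C=\mathbb R^2.$$
The remaining parameter $c'$ has real dimension $\dim\mathfrak g-3n$.

Let $\mathrm{fp}\!\int$ denote the constant term in an expansion $\int_{B_R}=a\log R+\text{const}+o(1)$. Define
$$\mathcal E_t(b,c)=\sum_id_i\,\mathrm{fp}\!\int Q_{i,t}\,e^{U_i(b,c)},\qquad\mathcal G(P)=\tfrac12\sum_{i,j,t,s}d_ia_{ij}\,\nabla_1\nabla_2G_{ts}(q_t,q_s)[P_{i,t},P_{j,s}],$$
$$\mathcal F(b,c)=\sum_t\mathcal E_t(b_t,c_t)+\mathcal G(P).$$
Let $\mathcal D_i$ be the constant term in the expansion, as $\varrho\to0$,
$$\int_{M\setminus\bigcup_t\{|z-q_t|<\varrho\}}h_ie^{8\pi\sum_sG(\cdot,q_s)}dV=a\varrho^{-2}+a'\log\varrho+\mathcal D_i+o(1).$$

**Theorem A (sharp estimates).** *For any $\mathfrak g$ and any fully bubbling sequence, $\epsilon_t^2\asymp\Lambda_i$ for all $i,t$. So along a subsequence we may take a common scale $\epsilon_t=\epsilon$. Suppose also that $h^k$ is bounded in $C^3$. Then there are convergent parameters $(b_t,c_t)$ such that $V_t=U(b_t,c_t)+O(\epsilon^2\ell)$ on compact sets and*
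$$b_{i,t}=\log(\Lambda_i/\epsilon^2)+H_{i,t}(q_t)+O(\epsilon),\tag{A1}$$
$$\nabla H_{i,t}(q_t)=-\frac\epsilon{d_i}\nabla_{P_{i,t}}\mathcal F(b,c)+O(\epsilon^2\ell),\tag{A2}$$
$$\nabla_{c'}\mathcal E_t(b_t,c_t)=O(\epsilon),\tag{A3}$$
$$\rho_i-Lm_i=\Lambda_i\Big[\frac{\pi\ell}2\sum_t\big(e^{H_{i,t}}\Delta H_{i,t}\big)(q_t)+\mathcal D_i\Big]+\frac{\epsilon^2}{d_i}\sum_t\partial_{b_i}\mathcal E_t(b_t,c_t)+O(\epsilon^3\ell).\tag{A4}$$

Thus (A4) and (A2) identify the error terms in results 1 and 2. The relations in 3 correspond to $2n-2$ components of (A3). (Theorem 1.3 of [LWZ] displays two of the $n$ Laplacian terms in each relation. We keep all $n$, as does the identity from which that theorem is deduced.) For $n\ge3$ the other components of (A3) are further restrictions; see the remark after Lemma 3.

In the remaining theorems all quantities are formed with the limit weights $h$ and with $q=p$. For $\theta\in(0,\infty)^n$ put $b^\theta_{i,t}=\log\theta_i+H_{i,t}(p_t)$. The first-order condition is
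$$\nabla H_{i,t}(p_t)=0\quad\text{for all }i,t.\tag{2}$$

**Theorem B (completeness).** *Given $h$, $p$ and $(b_t,c_t)_{t\le L}$, the following are equivalent.*

- *Some sequence with $h^k\to h$ in $C^2$ is fully bubbling at $p$, with a common scale and limit bubbles $U(b_t,c_t)$.*
- *Condition (2) holds, $b=b^\theta$ for some $\theta$, and $\nabla_{c'}\mathcal E_t(b_t,c_t)=0$ for all $t$.*

**Theorem C (fixed weights).** *Assume (2).*

*(i) Suppose $\nabla_c\mathcal F(b^\theta,\cdot)$ has nonzero Brouwer degree on some bounded open set. Then for every small $\epsilon$ there are $\rho^\epsilon$ and a solution of (1) with the weights $h$ and with $\Lambda=\epsilon^2\theta$. Every sequence $\epsilon\to0$ has a subsequence along which these solutions are fully bubbling at $p$.*

*(ii) This degree hypothesis holds for every $\theta$ if the forms $Q_{i,t}$ and*
$$\mathcal Q(P)=\sum_{i,t}\frac{d_i}{m_i}Q_{i,t}(P_{i,t})+\mathcal G(P)$$
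*are all positive definite, or all negative definite.*

*(iii) Conversely, suppose $q\mapsto(\nabla H_{i,t}(q_t))_{i,t}$ has injective differential at $p$. If a sequence with $h^k=h$ is fully bubbling at $p$, then $\mathcal F(b^\theta,\cdot)$ has a critical point for some $\theta$.*

In particular, for every $\mathfrak g$, $M$ and $p$, fully bubbling solutions exist whenever (2) holds and the Hessians $\nabla^2\log h_i(p_t)$ are all sufficiently positive, or all sufficiently negative.

**Theorem D (conditions on the weights alone).**

*(i) For $SU(3)$, a fully bubbling sequence at $p$ with $h^k\to h$ exists if and only if (2) holds and, at each $p_t$,*
$$4\,\big|\partial_z^2\log(h_1/h_2)\big|<|l_1|+|l_2|\qquad\text{or both sides vanish.}\tag{3}$$
*The convergence $h^k\to h$ may be understood in $C^2$ or in $C^\infty$.*

*(ii) For $SU(n+1)$, where $N_j=j(n+1-j)$, the existence of a fully bubbling sequence at $p$ implies that at each $p_t$*
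$$4\Big|\sum_i(n+1-2i)N_i\,\partial_z^2\log h_i\Big|\le\sum_i|l_i|\sum_{j=1}^i(N_j+N_{j-1})^2.$$

The equivalences in B and D(i) allow the weights to vary. For fixed weights, Theorem C leaves open the case in which critical points exist but the degree is zero or undefined.

## 2. Bubbles

### 2.1 Parameters and moments

Let $e_i,f_i$ be Chevalley generators, $\omega_i$ the fundamental weights, and $\alpha_i=\sum_ja_{ij}\omega_j$ the simple roots. Let $\mathfrak a$ be the real span of the coroots. Write $\mathfrak g=\bigoplus\mathfrak g_s$ for the grading by height, $X_s$ for the components of $X$, and $\mathfrak n_\pm$ for the positive and negative parts. Let $*$ be the conjugate-linear anti-involution with $e_i^*=f_i$.

The element $f=\sum f_i$ belongs to a principal $\mathfrak{sl}_2$-triple, with partner $\hat e\in\mathfrak g_1$. Hence $\operatorname{ad}f$ is injective on $\mathfrak n_+$, and $(\operatorname{ad}\hat e)^s$ is injective on $\mathfrak g_{-s}$.

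Give the $i$-th fundamental representation a Hermitian product for which $*$ is the adjoint, and let $v_i$ be a unit highest weight vector. We use the following classification.

**Classification** ([JW] for $SU(n+1)$; [KLNW, Theorem 1.5] with no singular source in general). *Every bubble has the form*
$$U_i=\log4-\sum_ja_{ij}\log\|\Phi v_j\|^2,\qquad\Phi(z)=e^{\eta_0}e^ce^{zf},\quad\eta_0\in\mathfrak a,\ c\in\mathfrak n_-.$$

Conversely, each such $U$ solves the system; see (7) below.

The lowest weight of the $i$-th representation is $-\omega_{i'}$, for a permutation $i\mapsto i'$. It lies $N_i$ levels below $\omega_i$, and $v_i^-=f^{N_i}v_i$ spans its weight space. The component of $\Phi v_i$ lying $l$ levels above the bottom is a polynomial of degree at most $N_i-l$. Dividing by the leading coefficient of the bottom component gives
$$U=b-A\log\Theta,\qquad\Theta_i=|\tau_i|^2+\sum_{l\ge1}\|\tau_{i,l}\|^2,\qquad e^{U_i}=\Delta\log\Theta_i.\tag{4}$$
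Here $\tau_i=\tau_{i,0}$ is monic of degree $N_i$ and depends only on $c$, and $\deg\tau_{i,l}\le N_i-l$. The map $\eta_0\mapsto b$ is an affine bijection, and we use $(b,c)$ as parameters.

Since $|z|^{-2N_i}\Theta_i$ is a polynomial in $1/z$ and $1/\bar z$ with constant term 1, all expansions at infinity below may be differentiated in $z,b,c$.

For $R\in\mathbb C^*$ let $\delta_R$ multiply $\mathfrak g_{-s}$ by $R^s$. By homogeneity,
$$\tau_{i,l}(Rz;b,\delta_Rc)=R^{N_i-l}\tau_{i,l}(z;b,c).\tag{5}$$

**Lemma 1.** *Let $\Upsilon_i=\log(\Theta_i/|\tau_i|^2)$, and let $\zeta$ run over the roots of $\tau_i$. Then*
$$P_i=4\pi\sum\zeta,\qquad S_i:=\mathrm{fp}\!\int z^2e^{U_i}=4\pi\sum\zeta^2,$$
$$I_i:=\mathrm{fp}\!\int|z|^2e^{U_i}=4\pi\sum|\zeta|^2+4\,\mathrm{fp}\!\int\Upsilon_i-2\pi e^{b_i}.$$
*If $c_{-1}=\sum x_jf_j$, then $P_i=-m_ix_{i'}$.*

*Proof.* We have $e^{U_i}=4\pi\sum\delta_\zeta+\Delta\Upsilon_i$. By (4), $\Upsilon_i=a|z|^{-2}+O(|z|^{-3})$. Taking the Laplacian gives $a=e^{b_i}/4$. Green's formula on $B_R$ now gives the three moments.

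The level just above the bottom is spanned by $e_{i'}v_i^-$, so $f_jf^{N_i-1}v_i=\delta_{ji'}v_i^-$. Hence $\tau_i=z^{N_i}+N_ix_{i'}z^{N_i-1}+\cdots$. ∎

So $c=(P,c')$, with $c'\in\mathfrak g_{\le-2}$, are linear coordinates on $\mathfrak n_-$. For a tangent vector $v$ of the parameter space, (4) gives
$$\partial_vU=\partial_vb+O(|z|^{-1}),\qquad\partial_vU=O(|z|^{-2})\ \text{ if }\partial_vb=0\text{ and }\partial_vP=0.\tag{6}$$

### 2.2 Nondegeneracy

The next lemma is known for $SU(n+1)$ [LWY] and in rank two [ALW]. Our proof is a linear version of the Drinfeld–Sokolov gauge argument used in [KLNW].

**Lemma 2.** *The map $v\mapsto\partial_vU$ is an isomorphism from $\mathbb R^n\times\mathfrak n_-$ onto the space $\mathcal K$ of bounded solutions of $\Delta\phi+A(e^U\phi)=0$.*

*Proof.* Take the Iwasawa decomposition $\Phi=\mathsf k\,e^\eta\,\mathsf n$, with $\mathsf k$ in the compact form, $\eta\in\mathfrak a$ and $\mathsf n\in\exp\mathfrak n_+$. Then $\log\|\Phi v_i\|^2=2\omega_i(\eta)$ and $U_i=\log4-2\alpha_i(\eta)$. Put $f_\eta=\operatorname{Ad}(e^\eta)f$.

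From $\Phi^{-1}d\Phi=f\,dz$ we get $\mathsf k^{-1}\bar\partial\mathsf k\in-\bar\partial\eta+\mathfrak n_+$ and $\mathsf k^{-1}\partial\mathsf k\in f_\eta+\mathfrak g_{\ge0}$. Since $\mathsf k^{-1}d\mathsf k$ is skew-Hermitian, it follows that
$$\mathsf k^{-1}d\mathsf k=(\partial\eta+f_\eta)dz-(\bar\partial\eta+f_\eta^*)d\bar z,\qquad\operatorname{Ad}(\mathsf n)f-(\partial\mathsf n)\mathsf n^{-1}=f+2\partial\eta.\tag{7}$$
Flatness of the first form says $2\partial\bar\partial\eta=[f_\eta^*,f_\eta]$, which is the Toda system.

Let $\mathcal S$ be the class of smooth functions that tend to zero at infinity together with all their derivatives. By (4), $\partial\eta\in\mathcal S$. The degree $s$ part of the second identity in (7) expresses $[(\log\mathsf n)_{s+1},f]$ as a differential polynomial, without constant term, in $\partial\eta$ and the lower components of $\log\mathsf n$. By induction, $\log\mathsf n\in\mathcal S$.

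A variation of the parameters has the form $\dot\Phi=Y\Phi$ with $Y\in\mathfrak a\oplus\mathfrak n_-$. Such $Y$ correspond bijectively to Hermitian elements $X=Y+Y^*$. Differentiating $\log\|\Phi v_i\|^2$ gives
$$2\dot\eta=(\operatorname{Ad}(\mathsf k^{-1})X)_0.\tag{8}$$

*Injectivity.* The Hermitian function $W=\operatorname{Ad}(\mathsf k^{-1})X$ satisfies $\partial W+[\partial\eta+f_\eta,W]=0$. If $W_s\equiv0$ for some $s\ge0$, then $[f_\eta,W_{s+1}]=0$, so $W_{s+1}\equiv0$. Thus $W_0\equiv0$ forces $X=0$.

*Surjectivity.* Let $\phi\in\mathcal K$. Interior estimates on discs of radius $|z|/2$ give $\partial\phi\in\mathcal S$. Define $\varphi:\mathbb C\to\mathfrak a$ by $\phi_i=-2\alpha_i(\varphi)$, and put
$$\varpi=2\operatorname{Ad}(\mathsf k)\big(\partial\varphi\,dz+[\varphi,f_\eta^*]\,d\bar z\big).$$
By (7) and the equation for $\phi$,
$$d\varpi=2\operatorname{Ad}(\mathsf k)\big([f_\eta,[\varphi,f_\eta^*]]-\partial\bar\partial\varphi\big)dz\wedge d\bar z=0,\qquad\varpi+\varpi^*=d\big(2\operatorname{Ad}(\mathsf k)\varphi\big).$$

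Write $\varpi=\operatorname{Ad}(\Phi)(\beta'dz+\beta''d\bar z)$. Explicitly,
$$\beta'=2\operatorname{Ad}(\mathsf n^{-1})\partial\varphi,\qquad\beta''=-\tfrac14\operatorname{Ad}(\mathsf n^{-1})\sum_i\phi_ie^{U_i}e_i.$$
These functions lie in $\mathcal S$, and $\beta'\in\mathfrak g_{\ge s}$, $\beta''\in\mathfrak g_{\ge s+1}$ with $s=0$.

For any closed form with these properties, $\bar\partial\beta'_s=[f,\beta''_{s+1}]$. So the class of $\beta'_s$ modulo $[f,\mathfrak g_{s+1}]$ is entire and tends to zero, and therefore vanishes. Thus $\beta'_s=[f,B]$ with $B\in\mathcal S$ taking values in $\mathfrak g_{s+1}$. Injectivity of $\operatorname{ad}f$ gives $\beta''_{s+1}=\bar\partial B$. Subtracting $d(\operatorname{Ad}(\Phi)B)$ therefore raises $s$ by one.

After finitely many steps we find $\varpi=d(\operatorname{Ad}(\mathsf k)\tilde B)$ with $\tilde B$ taking values in $\mathfrak n_+$. Hence $X=\operatorname{Ad}(\mathsf k)(2\varphi-\tilde B-\tilde B^*)$ is a Hermitian constant. By (8), $\varphi$ comes from a variation of the parameters. ∎

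### 2.3 Large parameters

**Lemma 3.** *(a) If $\tau_i=z^{N_i}$ for all $i$, then $c=0$.*

*(b) Let $Q$ be a real quadratic form and fix $b$. As $R\to+\infty$, uniformly for $c$ in compact sets,*
$$R\partial_R\ \mathrm{fp}\!\int Q\,e^{U_i(b,\delta_Rc)}=8\pi R^2\sum_{\tau_i(\zeta;c)=0}Q(\zeta)+o(R^2).$$

*Proof.* (a) Suppose $c\ne0$, and let $s$ be minimal with $c_{-s}\ne0$. For $s\le N_i$, the vanishing of the coefficient of $z^{N_i-s}$ gives $c_{-s}f^{N_i-s}v_i=0$, that is, $c_{-s}\hat e^sv_i^-=0$. For $s>N_i$ this holds trivially. Since $\mathfrak n_-$ kills $v_i^-$, the element $(\operatorname{ad}\hat e)^sc_{-s}\in\mathfrak g_0$ kills every $v_i^-$. So it is zero, which contradicts $c_{-s}\ne0$.

(b) For harmonic $Q$ this is immediate from Lemma 1. For $Q=|z|^2$, put
$$\Upsilon^R=\log\Big(1+\sum_{l\ge1}R^{-2l}\|\tau_{i,l}\|^2/|\tau_i|^2\Big).$$
Lemma 1 and (5) give
$$I_i(b,\delta_Rc)=4\pi R^2\sum|\zeta|^2+4R^2\,\mathrm{fp}\!\int\Upsilon^R-2\pi e^{b_i}(1+\log R).$$
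Outside a large fixed disc, the function $\Upsilon^R-\frac14e^{b_i}R^{-2}|z|^{-2}$ and its derivative $R\partial_R$ are $O(R^{-2}|z|^{-3})$. Inside the disc,
$$|R\partial_R\Upsilon^R|\le2N_i\Upsilon^R\le C(R|\tau_i|)^{-1/N_i}\le CR^{-1/N_i}\sum|z-\zeta|^{-1}.$$
So $\mathrm{fp}\!\int\Upsilon^R$ and $R\partial_R\,\mathrm{fp}\!\int\Upsilon^R$ tend to zero. ∎

**Remark.** Take $SU(n+1)$ with $n\ge3$, $Q_{i,t}=|y|^2$, and $0\ne c\in\mathfrak g_{-3}$. The bubble $U(b,\delta_Rc)$ is invariant under rotation by $2\pi/3$. The relations of [LWZ] come from parameters of rotational weight two, so they hold by symmetry. But $P=0$ along this ray, and $\partial_R\mathcal E_t(b,\delta_Rc)>0$ for large $R$ by Lemma 3. So (A3) excludes bubbles that satisfy all $2n-2$ relations.

## 3. The equation near a bubble

### 3.1 Linear theory

Let $\mathbb X$ (continuous functions) and $\mathbb Y$ (measurable functions) be the Banach spaces with norms
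$$\|w\|_{\mathbb X}=\sup\frac{|w|}{\log(2+|y|)},\qquad\|F\|_{\mathbb Y}=\|F\|_{L^1}+\|\langle y\rangle^2F\|_{L^\infty}.$$
Put $(F,\phi)=\sum_id_i\int F_i\phi_i$, and
$$\Gamma_0F=-\frac1{2\pi}\log|\cdot|*F,\qquad\Gamma F(y)=-\frac1{2\pi}\int\log\frac{|y-y'|}{\langle y'\rangle}\,F(y')\,dy'.$$
The quotient in the last logarithm lies in $[\frac13,\langle y\rangle]$ unless $|y-y'|<\langle y\rangle/2$. In that region $\langle y'\rangle\asymp\langle y\rangle$. Hence
$$|\Gamma F(y)|\le C\|F\|_{L^1}\log(2+|y|)+C\|\langle y\rangle^2F\|_{L^\infty},\tag{9}$$
and the same bound holds with the absolute value of the kernel.

Let $\mathcal K_0=\{\phi\in\mathcal K:\phi(\infty)=0\}$. By (6), it is spanned by the $c$-derivatives of $U$ and has codimension $n$.

**Lemma 4.** *For $\mathsf r\in\mathbb Y$ there is a unique $(\mathsf F,\gamma,\phi^0)\in\mathbb Y\times\mathbb R^n\times\mathcal K_0$ such that*
$$w=\gamma+A\Gamma\mathsf F,\qquad\mathsf F=e^U(w-\phi^0)+\mathsf r,\qquad(e^Uw,\mathcal K)=0.\tag{10}$$
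*The solution operator is continuous in $(b,c)$, and $\|w\|_{\mathbb X}\le C\|\mathsf r\|_{\mathbb Y}$ locally uniformly in $(b,c)$. Moreover*
$$(\mathsf r-e^U\phi^0,\phi)=\sum_id_i\phi_i(\infty)\int\mathsf F_i\qquad\text{for all }\phi\in\mathcal K.\tag{11}$$

*Proof.* By (4) and Liouville's theorem, $\int e^U=m$ and $U=b+A\Gamma_0e^U$. Differentiating in the parameters gives $\int e^U\phi=0$ and $\phi=\phi(\infty)+A\Gamma_0(e^U\phi)$ for $\phi\in\mathcal K$. If $w=\gamma+A\Gamma\mathsf F$, then Fubini's theorem and the symmetry of $d_ia_{ij}$ yield
$$(e^Uw,\phi)=(\mathsf F,\phi-\phi(\infty)).$$
So the first two equations of (10) imply (11).

Define $T(\mathsf F,\gamma)=\mathsf F-e^U(\gamma+A\Gamma\mathsf F)$. By (9) and Arzelà–Ascoli, $\mathsf F\mapsto e^UA\Gamma\mathsf F$ is compact on $\mathbb Y$. Thus $T:\mathbb Y\times\mathbb R^n\to\mathbb Y$ is Fredholm of index $n$.

On $\ker T$, (11) gives $\int\mathsf F=0$. As $\mathsf F=e^Uw=O(\langle y\rangle^{-3})$, the function $w$ is bounded. So $(\mathsf F,\gamma)\mapsto w$ identifies $\ker T$ with $\mathcal K$, and the range of $T$ has codimension $\dim\mathcal K_0$. By (11) the range is the annihilator of $\mathcal K_0$, and $e^U\mathcal K_0$ is a complement to it. Hence (10) is given by an invertible operator, which is norm-continuous in $(b,c)$. ∎

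### 3.2 Local form of the system

Fix a small $r>0$. Put $D_t=\{|z-q_t|<r\}$, $D_0=M\setminus\bigcup_tD_t$ and $G_{t0}=G$. On $D_t$ we use the coordinate $x=z-q_t=\epsilon y$. Let $\mathcal C^j=C(\bar D_t)\cap C^j(\frac12\bar D_t)$, and define
$$\mathcal H_t[\mu]=\log h+\psi_t+A\sum_{s=0}^L\int_{D_s}G_{ts}(\cdot,x')\,d\mu(x').$$
Drop the index $t$, write $\mu=e^Vdy$ on $D$, and let $\mathbf 1$ be the indicator of $\{|y|<r/\epsilon\}$. The equation $\mu=\Lambda he^{AG\mu}dV_g$ on $D$ becomes
$$V=\log\Lambda-2\ell+\mathcal H(\epsilon y)+\frac\ell{2\pi}A\mu(D)+A\Gamma_0(\mathbf 1e^V).\tag{12}$$

Given a bubble $U=U(b,c)$, write
$$V=U+\mathcal H(\epsilon y)-\mathcal H(0)+w,\qquad\kappa=\mathbf 1\,e^{\mathcal H(\epsilon y)-\mathcal H(0)},\qquad F=\kappa e^{U+w}-e^U.$$
Subtracting $U=b+A\Gamma_0e^U$ shows that (12) is equivalent to the pair
$$w=\text{const}+A\Gamma F,\qquad b=\log(\Lambda/\epsilon^2)+\mathcal H(0)+\mathcal M,\tag{13}$$
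where $\mathcal M=\frac\ell{2\pi}A\int F+A\Gamma_0F(0)-w(0)$. The first equation extends $w$ to all of $\mathbb C$.

We have $F=e^Uw+(\kappa-1)e^U+\Xi(w)$, where
$$\Xi(w)=(\kappa-1)e^Uw+\kappa e^U(e^w-1-w).$$
Suppose that, for some $\sigma\ge0$,
$$|\kappa-1|\le C\min\big(1,\ \sigma|y|+\epsilon^2\langle y\rangle^2\big).\tag{14}$$
Let $\|w\|_{\mathbb X},\|w'\|_{\mathbb X}\le\frac12$. Integration with $e^U\le C\langle y\rangle^{-4}$ gives
$$\begin{aligned}\|(\kappa-1)e^U\|_{\mathbb Y}&\le C(\sigma+\epsilon^2\ell),\\ \|\Xi(w)-\Xi(w')\|_{\mathbb Y}&\le C\big(\sigma+\epsilon^2\ell^2+\|w\|_{\mathbb X}+\|w'\|_{\mathbb X}\big)\|w-w'\|_{\mathbb X}.\end{aligned}\tag{15}$$

Put $J_{i,t}=\sum_{j,s}a_{ij}\nabla_2G_{ts}(\cdot,q_s)\cdot P_{j,s}$. By symmetry of $G$, $d_i\nabla J_{i,t}(q_t)=\nabla_{P_{i,t}}\mathcal G$.

**Lemma 5.** *Let $(b,c)$ stay bounded. Let $\kappa\ge0$ vanish for $|y|\ge r/\epsilon$ and satisfy (14) with $\sigma=0$. Let $\|w\|_{\mathbb X}\le C\epsilon^2\ell$. Then $\mathcal M=O(\epsilon^2\ell^2)$.*

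*Suppose further that $\mu=\kappa_te^{U_t+w_t}dy$ on every $D_t$, with data of this kind, and that $\mu$ has density $O(\epsilon^2)$ on $D_0$. Then*
$$\mathcal H_t[\mu]=H_t+\epsilon J_t+O(\epsilon^2\ell)\ \text{ in }\mathcal C^3,\qquad(AG\mu)_i=8\pi\sum_sG(\cdot,q_s)+O(\epsilon)\ \text{ on }D_0.$$

*Proof.* We have
$$|F|\le C\langle y\rangle^{-4}\big[\min(1,\epsilon^2\langle y\rangle^2)+\epsilon^2\ell\log(2+|y|)\big].$$
So $\int|F|=O(\epsilon^2\ell)$ and $\Gamma_0F(0)=O(\epsilon^2\ell^2)$, which bounds $\mathcal M$. By Taylor's formula,
$$\int_{D_s}\varphi\,d\mu_j=m_j\varphi(q_s)+\epsilon\nabla\varphi(q_s)\cdot P_{j,s}+O(\epsilon^2\ell\|\varphi\|_{C^2}).$$
Apply this to the smooth kernels $G_{ts}(x,\cdot)$, $s\ge1$, and to their $x$-derivatives. The set $D_0$ contributes $O(\epsilon^2)$ in $\mathcal C^3$. This proves the first expansion. For the second, argue in the same way on $\frac12D_s$, and note that the density of $\mu$ is $O(\epsilon^2)$ elsewhere. ∎

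## 4. Proof of Theorem A

Steps 1–4 use only the $C^2$ bound on the weights. In Steps 1–3 we fix $t$, omit it, and take $\epsilon=\epsilon_t$. The total mass and the density on $D_0$ are bounded, so $\mathcal H=\mathcal H_t[\mu]$ is bounded in $\mathcal C^2$. Let $U^\infty$ be the limit bubble.

**Step 1: the local mass is $m$.** This is a Pohozaev argument, as in [LWZ2]. Any weak limit of $\mu$ has an atom $m+\hat m$ at $p_t$, where $\hat m\ge0$ by Fatou's lemma.

Let $X(x)=x\chi(x/\varrho)$, where $\chi$ is a cutoff equal to 1 on $B_1$ and supported in $B_2$. Integrate the divergence of $X$ times the density of $\mu_i$, use (12), and symmetrize:
$$\sum_id_i\int(\operatorname{div}X+X\cdot\nabla\mathcal H_i)\,d\mu_i=\frac1{4\pi}\sum_{i,j}d_ia_{ij}\iint_{D\times D}\frac{(X(x)-X(x'))\cdot(x-x')}{|x-x'|^2}\,d\mu_i\,d\mu_j.$$
The kernel is bounded uniformly in $\varrho$. It equals 1 on $B_\varrho\times B_\varrho$ and is $O(\sqrt\varrho)$ outside $B_{\sqrt\varrho}\times B_{\sqrt\varrho}$. Letting $k\to\infty$ and then $\varrho\to0$ gives
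$$8\pi\sum d_i(m_i+\hat m_i)=\sum d_ia_{ij}(m_i+\hat m_i)(m_j+\hat m_j).$$
Since $(Am)_i=8\pi$, this says $8\pi\sum d_i\hat m_i+\sum d_ia_{ij}\hat m_i\hat m_j=0$. The matrix $(d_ia_{ij})$ is positive definite, so $\hat m=0$.

**Step 2: decay.** Fix a small $\delta>0$. By Step 1 there are $R$ and $r_1<r/2$ such that, for large $k$, the mass in $\{|y|<R\}$ is within $\delta$ of $m$ and the mass in $\{R<|y|<r_1/\epsilon\}$ is below $2\delta$.

We first show that $\langle y\rangle^2\mathbf 1e^V\le C$. By the definition of full bubbling, only the range $2R\le|y|\le r_1/(2\epsilon)$ needs proof. Rescale $B(y,|y|/2)$ to the unit disc. The rescaled function solves $-\Delta\hat V=Ae^{\hat V}+O(1)$ with masses below $2\delta$. Split it into a part with zero boundary values and a harmonic part. The Brezis–Merle inequality [BM, Theorem 1] bounds the exponential of the first part in $L^2$. The mean value property bounds the second part from above on $B_{1/2}$. So $e^{\hat V}$ is bounded in $L^2(B_{1/2})$, and elliptic estimates give $\hat V(0)\le C$, as required.

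Comparing (12) with its value at $y=0$ gives $V=A\Gamma(\mathbf 1e^V)+O(1)$ for $|y|<r/\epsilon$. Split the integral into three regions.

- The region $|y'|<R$ contributes $-(4+O(\delta))\log\langle y\rangle+O(1)$.
- The region $R<|y'|<r_1/\epsilon$ contributes $O(\delta)\log(2+|y|)+O(1)$, by (9).
- The rest contributes $O(1)$, because there $|x'|\ge r_1$ and the density in $x'$ is bounded.

For $\delta$ small we get $\mathbf 1e^V\le C\langle y\rangle^{-3}$. Hence $\mathbf 1e^V\to e^{U^\infty}$ in $\mathbb Y$.

**Step 3: the basic identity.** The function $\tilde V=V-\mathcal H(\epsilon y)+\mathcal H(0)$ equals a constant plus $A\Gamma(\mathbf 1e^V)$. Extend it to $\mathbb C$ by this formula. By Step 2 and (9), $\tilde V\to U^\infty$ in $\mathbb X$.

By Lemma 2, the Gram matrix $(e^U\partial_vU,\partial_{v'}U)$ is invertible. The implicit function theorem therefore gives convergent parameters $(b,c)$ such that $w=\tilde V-U(b,c)\to0$ in $\mathbb X$ and $(e^Uw,\mathcal K)=0$. So (10) holds with $\mathsf F=F$, $\phi^0=0$ and $\mathsf r=(\kappa-1)e^U+\Xi(w)$.

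Condition (14) holds with $\sigma=\epsilon|\nabla\mathcal H(0)|\to0$. Lemma 4 and (15) give
$$\|w\|_{\mathbb X}\le C(\sigma+\epsilon^2\ell),\qquad\|\Xi(w)\|_{\mathbb Y}\le C(\sigma+\epsilon^2\ell^2)(\sigma+\epsilon^2\ell).$$
Also $|\kappa-1-\epsilon\nabla\mathcal H(0)\cdot y|\le C\epsilon^2|y|^2$ on $\mathbb C$. Use (11) with $\phi$ the derivative of $U$ along a real coordinate of $P_i$. Then $e^U\phi=O(\langle y\rangle^{-5})$, and the first moments of $e^U\phi$ are the derivatives of $P$. We obtain
$$d_i\,\epsilon\nabla\mathcal H_i(0)=O(\epsilon^2)+o(\sigma).$$
Thus $\sigma=O(\epsilon^2)$. Consequently (14) holds with $\sigma=0$, we have $\|w\|_{\mathbb X}=O(\epsilon^2\ell)$, and (11) becomes
$$\big((\kappa-1)e^U,\partial_vU\big)=\sum_id_i\,\partial_vb_i\,\big(\mu_i(D)-m_i\big)+O(\epsilon^4\ell^3)\qquad(|v|=1).\tag{16}$$
In particular $V=U+O(\epsilon^2\ell)$ on compact sets. By (13) and the first part of Lemma 5, $\Lambda_i\asymp\epsilon_t^2$.

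**Step 4: matching.** Along a subsequence the ratios $\epsilon_t/\epsilon_1$ converge in $(0,\infty)$. Dilates of bubbles are bubbles, so we may repeat Steps 1–3 with one common scale $\epsilon$.

The function $u=AG\mu$ is bounded on $D_0$, because the densities are bounded near $D_0$. So $\mu$ has density $O(\epsilon^2)$ there, and Lemma 5 applies in full. Together with (13) it gives (A1). Together with $\sigma=O(\epsilon^2)$ it gives $\nabla H_{i,t}(q_t)=O(\epsilon)$.

**Step 5: proof of (A2) and (A3).** Now assume the $C^3$ bound. By Lemma 5 and Taylor's formula, on all of $\mathbb C$,
$$\kappa_j-1=\epsilon\nabla\mathcal H_j(0)\cdot y+\epsilon^2Q_{j,t}(y)+O\big(\epsilon^2|y|^2\min(1,\epsilon\langle y\rangle)\big).\tag{17}$$
The integral of the remainder against $\langle y\rangle^{-5}$ is $O(\epsilon^3\ell)$. Its integral against $\langle y\rangle^{-6}$ is $O(\epsilon^3)$.

Insert (17) in (16) and use (6). The $c'$-directions give $\epsilon^2\nabla_{c'}\mathcal E_t=O(\epsilon^3)$, which is (A3). The $P_i$-directions give
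$$\epsilon\,d_i\nabla\mathcal H_i(0)+\epsilon^2\nabla_{P_i}\mathcal E_t=O(\epsilon^3\ell).$$
By Lemma 5, $d_i\nabla\mathcal H_i(0)=d_i\nabla H_{i,t}(q_t)+\epsilon\nabla_{P_{i,t}}\mathcal G+O(\epsilon^2\ell)$. This proves (A2).

**Step 6: proof of (A4).** Write
$$\partial_{b_i}e^{U_j}=\delta_{ij}e^{b_i}|y|^{-4}1_{|y|>1}+\mathsf g_j,\qquad\mathsf g_j=O(\langle y\rangle^{-5}).$$
Then $\int y\,\mathsf g_j=\partial_{b_i}P_j=0$ and $\sum_jd_j\int Q_{j,t}\mathsf g_j=\partial_{b_i}\mathcal E_t$. So (16) and (17) give
$$\mu_i(D_t)-m_i=\frac{\epsilon^2}{d_i}\partial_{b_i}\mathcal E_t+\epsilon^2e^{b_i}\Big[\int_{\epsilon<|x|<r}\frac{e^{\mathcal H_i(x)-\mathcal H_i(0)}}{|x|^4}\,dx-\frac\pi{\epsilon^2}\Big]+O(\epsilon^3\ell).$$

Replacing $\mathcal H_i$ by $H_{i,t}$ changes the numerator by a function that vanishes at 0 and is $O(\epsilon)$ in $\mathcal C^2$. Its linear part integrates to zero, so the bracket changes by $O(\epsilon\ell)$. The bracket itself is $O(\ell)$. By (A1), we may therefore replace $\epsilon^2e^{b_i}$ by $\Lambda_ie^{H_{i,t}(q_t)}$, at a cost $O(\epsilon^3\ell)$.

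On $D_t$ we have $e^{H_{i,t}}|x|^{-4}dx=h_ie^{8\pi\sum_sG(\cdot,q_s)}dV$. By Lemma 5,
$$\mu_i(D_0)=\Lambda_i\int_{D_0}h_ie^{8\pi\sum_sG(\cdot,q_s)}dV+O(\epsilon^3).$$
Adding these contributions, we get
$$\rho_i-Lm_i=\frac{\epsilon^2}{d_i}\sum_t\partial_{b_i}\mathcal E_t+\Lambda_i\Big[\int_{M\setminus\bigcup_t\{|z-q_t|<\epsilon\}}h_ie^{8\pi\sum_sG(\cdot,q_s)}dV-\frac\pi{\epsilon^2}\sum_te^{H_{i,t}(q_t)}\Big]+O(\epsilon^3\ell).$$
By Taylor's formula, the last bracket equals $\frac{\pi\ell}2\sum_t\Delta(e^{H_{i,t}})(q_t)+\mathcal D_i+O(\epsilon)$. Since $|\nabla H_{i,t}(q_t)|^2=O(\epsilon^2)$, (A4) follows. ∎

## 5. Construction of solutions

Assume (2), take $q=p$, and fix $\theta$. Identify $\mathfrak n_-^L$ with $\mathbb R^d$, and let $\Omega\subset\mathbb R^d$ be bounded and open. Suppose we are given, continuously in $\xi\in\bar\Omega$:

- parameters $c(\xi)\in\mathfrak n_-^L$;
- functions $Z^\xi_{i,t}$ in a fixed finite-dimensional space spanned by linear forms, quadratic forms and functions in $C_c^\infty(\mathbb C)$.

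Let $\chi_t\in C_c^\infty(D_t)$ equal 1 near $p_t$. Define
$$\log h^{\epsilon,\xi}=\log h+\sum_t\chi_t(x)\,\epsilon^2Z_t^\xi(x/\epsilon),\qquad\mathcal R(\xi)=\nabla_c\mathcal F+\Big(\big(Z_t^\xi e^{U_t},\nabla_{c_t}U_t\big)\Big)_{t\le L},$$
where $\mathcal F$ and $U_t$ are evaluated at $(b^\theta,c(\xi))$. The functions $\log h^{\epsilon,\xi}$ are bounded in $C^2$.

**Proposition 6.** *Suppose $\deg(\mathcal R,\Omega,0)\ne0$. For small $\epsilon$ there are $\xi_\epsilon\in\Omega$ and a solution of (1) with weights $h^{\epsilon,\xi_\epsilon}$ and $\Lambda=\epsilon^2\theta$. As $\epsilon\to0$:*

- *$\mathcal R(\xi_\epsilon)\to0$ and $\rho\to Lm$;*
- *the densities are locally $O(\epsilon^2)$ off the points $p_t$;*
- *$V_t-U(b_t^\theta,c_t(\xi_\epsilon))\to0$ locally uniformly.*

*Proof.* We use a Lyapunov–Schmidt reduction and degree theory. Let $\mathcal O$ be the set of triples $o=((\omega_t)_{t\ge1},\omega_0,b)$ with
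$$\|\omega_t\|_{\mathcal C^2}<\epsilon^{3/2},\qquad\|\omega_0\|_{C(D_0)}<1,\qquad|b-b^\theta|<\epsilon^{1/2}.$$
For $(o,\xi)\in\bar{\mathcal O}\times\bar\Omega$ put
$$U_t=U(b_t,c_t(\xi)),\qquad\mathcal H_t=H_t^{\epsilon,\xi}+\epsilon J_t+\omega_t,$$
where $H_t^{\epsilon,\xi}$ is formed with $h^{\epsilon,\xi}$. By (2), $\nabla\mathcal H_t(0)=O(\epsilon)$. So the associated $\kappa_t$ satisfies (14) with $\sigma=0$.

*The inner problem.* By Lemma 4, (15) and the contraction principle, problem (10) with $\mathsf r=(\kappa_t-1)e^{U_t}+\Xi(w_t)$ has a unique solution with $\|w_t\|_{\mathbb X}\le C\epsilon^2\ell$. The pair $(w_t,\phi_t^0)$ depends continuously on $(o,\xi)$. Put
$$\mathcal R_\epsilon(o,\xi)=\epsilon^{-2}\Big(\big(e^{U_t}\phi_t^0,\nabla_{c_t}U_t\big)\Big)_{t\le L}.$$
It vanishes exactly when all $\phi_t^0$ vanish.

By (11) and (15), its components equal $\epsilon^{-2}((\kappa_t-1)e^{U_t},\nabla_{c_t}U_t)+O(\epsilon^2\ell^3)$. We have $\epsilon^{-2}|\kappa_t-1|\le C\langle y\rangle^2$, and on compact sets
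$$\epsilon^{-2}(\kappa_t-1)=\nabla J_t(p_t)\cdot y+Q_t+Z_t^\xi-Z_t^\xi(0)+o(1).$$
Also $e^U\nabla_cU$ is $O(\langle y\rangle^{-5})$ and has integral zero. Therefore $\mathcal R_\epsilon\to\mathcal R$ uniformly in $(o,\xi)$.

*The outer problem.* Define a measure by
$$\mu=\kappa_te^{U_t+w_t}dy\ \text{ on }D_t,\qquad\mu=\epsilon^2\theta\,h^{\epsilon,\xi}e^{8\pi\sum_sG(\cdot,p_s)+\omega_0}dV\ \text{ on }D_0.$$
Define $\mathcal T(o,\xi)=((\omega_t'),\omega_0',b')$ by
$$\omega_t'=\mathcal H_t[\mu]-H_t^{\epsilon,\xi}-\epsilon J_t,\qquad\omega_0'=AG\mu-8\pi\sum_sG(\cdot,p_s),\qquad b_t'=\log\theta+\mathcal H_t(0)+\mathcal M_t,$$
where $\mathcal H_t[\mu]$ is also formed with $h^{\epsilon,\xi}$. By Lemma 5,
$$\|\omega_t'\|_{\mathcal C^3}=O(\epsilon^2\ell),\qquad\|\omega_0'\|_{C(D_0)}+|b'-b^\theta|=O(\epsilon).$$
So $\mathcal T$ takes values in $\mathcal O$. It is continuous. For fixed $\epsilon$ it is compact, because of the $\mathcal C^3$ bound and because potentials of bounded densities are bounded in $C^1$.

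*The degree.* Join $(o-\mathcal T,\mathcal R_\epsilon)$ linearly to $(o-(0,0,b^\theta),\mathcal R)$. The set $\mathcal O$ is convex and $\mathcal R\ne0$ on $\partial\Omega$, so for small $\epsilon$ this homotopy has no zero on the boundary. Hence the Leray–Schauder degree equals $\deg(\mathcal R,\Omega,0)$, and a zero exists.

At that zero, $\mathcal H_t=\mathcal H_t[\mu]$ and (13) holds with $\Lambda=\epsilon^2\theta$. So $u=AG\mu$ satisfies $\mu=\Lambda h^{\epsilon,\xi}e^udV$ on each $D_t$. The equation $\omega_0=\omega_0'$ gives the same on $D_0$. Thus $u$ is a bounded, hence smooth, solution of (1) with $\rho=\mu(M)$. The remaining assertions follow from $\mathcal R_\epsilon\to\mathcal R$ and the bound on $w_t$. ∎

### Proof of Theorem B

*Necessity.* Step 4 of Section 4 gives (2) and $b=b^\theta$. Since $h^k\to h$ in $C^2$, the function $\epsilon^{-2}(\kappa-1-\epsilon\nabla\mathcal H(0)\cdot y)$ converges pointwise to $Q_t$, and it is bounded by $C|y|^2$. Dominated convergence in (16) gives $\nabla_{c'}\mathcal E_t=0$.

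*Sufficiency.* Put $\beta_{i,t}=-d_i^{-1}\nabla_{P_{i,t}}\mathcal F(b,c)$, and fix a nonzero $\chi_0\in C_c^\infty(\mathbb C)$ with $\chi_0\ge0$. Apply Proposition 6 on the unit ball with
$$c(\xi)\equiv c,\qquad Z^\xi_{i,t}=\beta_{i,t}\cdot y+\chi_0\,\partial_{\xi_t}U_{i,t},$$
where $\partial_{\xi_t}$ is the derivative in $c_t$ in the direction $\xi_t$. Since $\nabla_{c'}\mathcal F=0$, the linear terms cancel $\nabla_c\mathcal F$. Hence
$$\mathcal R(\xi)\cdot v=\sum_t\big(\chi_0e^{U_t}\partial_{\xi_t}U_t,\partial_{v_t}U_t\big).$$
This form is positive definite, by Lemma 2 and real analyticity. So the degree is 1 and $\xi_\epsilon\to0$. It follows that $h^{\epsilon,\xi_\epsilon}\to h$ in $C^2$. ∎

### Proof of Theorem C

(i) Apply Proposition 6 with $Z=0$ and $c(\xi)=\xi$.

(ii) By Lemma 3(b), uniformly for $|c|=1$,
$$R\partial_R\,\mathcal F(b^\theta,\delta_Rc)=2R^2\mathcal F_\infty(c)+o(R^2),$$
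where
$$\mathcal F_\infty(c)=4\pi\sum_{i,t}d_i\sum_{\tau_i(\zeta;c_t)=0}Q_{i,t}\Big(\zeta-\frac{P_{i,t}}{m_i}\Big)+\mathcal Q(P).$$
Here we used that $P_{i,t}/m_i$ is the mean of the roots.

In the positive case, $\mathcal F_\infty\ge0$, with equality only if all roots vanish. By Lemma 3(a), $\mathcal F_\infty>0$ on $\{|c|=1\}$. So, for large $R$, on the boundary of $\delta_R\{|c|<1\}$ the gradient $\nabla_c\mathcal F$ has positive inner product with the positive definite linear field that generates $\delta_R$. Its degree is therefore 1. In the negative case the degree is $(-1)^d=1$.

(iii) By (A2) and injectivity of the differential, $q-p=O(\epsilon)$. Translates of bubbles are bubbles, so along a subsequence we may take $q=p$. The limits of (A1)–(A3) then give $b=b^\theta$ and $\nabla_c\mathcal F=0$. ∎

## 6. Proof of Theorem D

Let $\mathfrak g=\mathfrak{sl}_{n+1}$ with $n\ge2$; part (ii) is trivial for $n=1$. Fix $t$ and write
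$$Q_{i,t}=\lambda_i|y|^2+\operatorname{Re}(\nu_iy^2),\qquad\lambda_i=\tfrac14l_i(p_t),\quad\nu_i=\partial^2H_{i,t}(p_t).$$
Then $\mathcal E_t=\sum_i(\lambda_iI_i+\operatorname{Re}(\nu_iS_i))$.

### A heat flow on the bubbles

The matrix square $f^2$ lies in $\mathfrak g_{-2}$. Let $\mathcal X$ be the holomorphic vector field on $\mathfrak n_-$ that generates $e^c\mapsto e^ce^{sf^2}$. It satisfies $\mathcal XP=0$.

With $\Pi=\Phi v_1$ we have $\mathcal X\Pi=\Pi''$ and $\Phi v_i=\Pi\wedge\dots\wedge\Pi^{(i-1)}$. So, up to a factor depending only on $b$, $\Theta_i$ is the Wronskian in $z$ of the functions $\bar\partial^j\|\Pi\|^2$, $0\le j<i$. Each of them solves $\mathcal X\psi=\partial^2\psi$.

The Darboux–Crum formula for the heat equation [MS] states that the ratio $\psi=\Theta_i/\Theta_{i-1}$ of consecutive Wronskians solves $\mathcal X\psi=\partial^2\psi+2(\partial^2\log\Theta_{i-1})\psi$. Here $\Theta_0=1$. For $\varphi_i=\mathcal X\log\Theta_i$ this reads
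$$\varphi_i-\varphi_{i-1}=\partial^2\log(\Theta_i\Theta_{i-1})+\big(\partial\log(\Theta_i/\Theta_{i-1})\big)^2.\tag{18}$$

Expanding (18) at infinity gives $\varphi_i=a_iz^{-2}+O(|z|^{-3})$, where
$$a_i-a_{i-1}=(N_i-N_{i-1})^2-N_i-N_{i-1}.$$
Hence $a_i=(n+1-2i)N_i$. Since $\mathcal Xe^{U_i}=\Delta\varphi_i$, Green's formula gives $\mathcal XS_i=-8\pi a_i$ and $\mathcal XI_i=4\,\mathrm{fp}\!\int\varphi_i$. As $S_i$ is holomorphic in $c$, the equation $\mathcal X\mathcal E_t=0$ is
$$\pi\sum_ia_i\nu_i=\sum_i\lambda_i\,\mathrm{fp}\!\int\varphi_i.\tag{19}$$
By Theorem B, every limit bubble satisfies (19).

We need one elementary integral. We have $\int_{B_R}(z-\zeta)^{-1}=-\pi\,\overline{r_R(\zeta)}$, where $r_R(\zeta)=\zeta$ for $|\zeta|\le R$ and $r_R(\zeta)=R^2/\bar\zeta$ otherwise. The map $r_R$ is 1-Lipschitz. By partial fractions, for $\zeta\ne\zeta'$,
$$\Big|\int_{B_R}\frac1{(z-\zeta)(z-\zeta')}\Big|\le\pi,\qquad\lim_{R\to\infty}\int_{B_R}\frac1{(z-\zeta)(z-\zeta')}=-\pi\,\frac{\bar\zeta-\bar\zeta'}{\zeta-\zeta'}.\tag{20}$$

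### Proof of (ii)

Integrate (18) over $B_R$. By Stokes' theorem the first term on the right contributes $o(1)$, because $\partial\log\Theta_i=N_i/z+O(|z|^{-2})$.

The function $\partial\log\Theta_i$ is the convolution of $1/z$ with $e^{U_i}/4\pi$, a positive density of mass $N_i$. By (20) and Fubini's theorem, the second term contributes at most $\pi(N_i+N_{i-1})^2$ in modulus. Thus
$$\Big|\mathrm{fp}\!\int\varphi_i\Big|\le\pi\sum_{j=1}^i(N_j+N_{j-1})^2.$$
Since $\sum a_i=0$, we have $\sum a_i\nu_i=\sum a_i\partial^2\log h_i(p_t)$. Now (19) gives (ii). ∎

### Proof of (i)

Let $n=2$. Then $c'$ is one complex variable, so (19) is equivalent to $\nabla_{c'}\mathcal E_t=0$.

The curves $\Pi_1=\Pi$ and $\Pi_2=\Pi\wedge\Pi'$ are quadratic polynomials with values in $\mathbb C^3$. The components of each form a basis of the polynomials of degree at most two. They satisfy $\mathcal X\Pi_1=\Pi_1''$ and $\mathcal X\Pi_2=-\Pi_2''$.

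Let $\mathsf x$ be uniformly distributed on the unit sphere of $\mathbb C^3$. For vectors $B$ and $B'\ne0$,
$$\mathbb E\,\frac{\langle B,\mathsf x\rangle}{\langle B',\mathsf x\rangle}=\frac{\langle B,B'\rangle}{\|B'\|^2}.$$
Indeed, the modulus of the quotient has mean at most $C\|B\|/\|B'\|$, and the part of $B$ orthogonal to $B'$ averages to zero by symmetry.

Let $\zeta_i,\zeta_i'$ be the roots of the random quadratic $\langle\Pi_i(z),\mathsf x\rangle$. Then
$$\varphi_i=(-1)^{i-1}\,\mathbb E\,\frac2{(z-\zeta_i)(z-\zeta_i')}.$$
By (20), Fubini's theorem and dominated convergence, (19) becomes
$$\nu_1-\nu_2=\lambda_2\Sigma_2-\lambda_1\Sigma_1,\qquad\Sigma_i=\mathbb E\,\frac{\bar\zeta_i-\bar\zeta_i'}{\zeta_i-\zeta_i'}.\tag{21}$$
The law of the pair of roots has full support, so $|\Sigma_i|<1$. Since $\nu_1-\nu_2=\partial^2\log(h_1/h_2)(p_t)$, condition (3) is necessary. Condition (2) is necessary by Theorem B.

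Conversely, assume (2) and (3), and fix any $\theta$ and $b=b^\theta$. We first solve (21) for $c$. Let $x_1,x_2$ be the subdiagonal entries of $e^c$, and $x_3$ its corner entry. Then
$$\tau_1=z^2+2x_2z+2x_3,\qquad\tau_2=z^2+2x_1z+2(x_1x_2-x_3).$$
Their discriminants satisfy $\mathsf d_1=4(x_2^2-2x_3)$ and $\mathsf d_1+\mathsf d_2=4(x_1-x_2)^2$. So $(\mathsf d_1,\mathsf d_2)$ takes every value in $\mathbb C^2$.

By (5) and dominated convergence, $\Sigma_i(\delta_Rc)\to\bar{\mathsf d}_i/|\mathsf d_i|$ as $R\to+\infty$, whenever $\mathsf d_i\ne0$. Hence
$$\sup_c|\lambda_2\Sigma_2-\lambda_1\Sigma_1|=|\lambda_1|+|\lambda_2|.$$
Also by (5), $\Sigma_i(\delta_Rc)=\bar R^2\Sigma_i(c)$ for $|R|=1$. So the range of $\lambda_2\Sigma_2-\lambda_1\Sigma_1$ is connected, is rotation invariant, and contains 0, attained at $c=0$. It is therefore the open disc of radius $|\lambda_1|+|\lambda_2|$, or $\{0\}$ if that radius is zero. By (3), for each $t$ there is $c_t$ with $\nabla_{c'}\mathcal E_t(b_t^\theta,c_t)=0$.

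Finally, apply Proposition 6 with
$$c(\xi)\equiv c,\qquad\xi_t=(\beta_{1,t},\beta_{2,t},s_t)\in\mathbb C^3,\qquad Z^\xi_{i,t}=\beta_{i,t}\cdot y+\delta_{i1}\operatorname{Re}(s_ty^2).$$
Then
$$\mathcal R(\xi)=\nabla_c\Big[\mathcal F+\sum_{i,t}\beta_{i,t}\cdot P_{i,t}+\sum_t\operatorname{Re}\big(s_tS_1(c_t)\big)\Big].$$
Since $\mathcal XS_1=-16\pi\ne0$, the differentials of $P_1,P_2,S_1$ are independent. So $\mathcal R$ is an affine bijection. Its zero has $s=0$, because $\nabla_{c'}\mathcal F=0$. Take $\Omega$ to be a ball about this zero. The resulting solutions are fully bubbling at $p$, and since $s_\epsilon\to0$, their weights converge to $h$ in $C^\infty$. ∎

## References

- **[Ao]** W. Ao, Sharp estimates for fully bubbling solutions of $B_2$ Toda system, *Discrete Contin. Dyn. Syst.* 36 (2016).
- **[ALW]** W. Ao, C.-S. Lin, J. Wei, On Toda system with Cartan matrix $G_2$, *Proc. Amer. Math. Soc.* 143 (2015); On non-topological solutions of the $A_2$ and $B_2$ Chern–Simons system, *Mem. Amer. Math. Soc.* 239 (2016).
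- **[BP]** S. Baraket, F. Pacard, Construction of singular limits for a semilinear elliptic equation in dimension 2, *Calc. Var. PDE* 6 (1998).
- **[BJLY]** D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, Uniqueness of bubbling solutions of mean field equations, *J. Math. Pures Appl.* 123 (2019).
- **[BM]** H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, *Comm. PDE* 16 (1991).
- **[CL]** C.-C. Chen, C.-S. Lin, Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces, *Comm. Pure Appl. Math.* 55 (2002).
- **[HZ]** Z. Hu, M. Zhu, Blow-up solutions for general Toda systems on Riemann surfaces, arXiv:2602.04777.
- **[JLW]** J. Jost, C.-S. Lin, G. Wang, Analytic aspects of the Toda system II, *Comm. Pure Appl. Math.* 59 (2006).
- **[JW]** J. Jost, G. Wang, Classification of solutions of a Toda system in $\mathbb R^2$, *Int. Math. Res. Not.* (2002).
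- **[KLNW]** D. Karmakar, C.-S. Lin, Z. Nie, J. Wei, Total masses of solutions to general Toda systems with singular sources, arXiv:1605.07759 (final version).
- **[LLWYZ]** Y. Lee, H. Li, J. Wei, W. Yang, L. Zhang, The topological degree of the regular $SU(3)$ Toda system, arXiv:2611.20013.
- **[LWY]** C.-S. Lin, J. Wei, D. Ye, Classification and nondegeneracy of $SU(n+1)$ Toda system with singular sources, *Invent. Math.* 190 (2012).
- **[LWZ]** C.-S. Lin, J. Wei, L. Zhang, Convergence rate, location and $\partial_z^2$ condition for fully bubbling solutions to $SU(n+1)$ Toda systems, arXiv:1410.7410.
- **[LWZ2]** C.-S. Lin, J. Wei, L. Zhang, Classification of blowup limits for $SU(3)$ singular Toda systems, arXiv:1303.4167.
- **[LWZhao]** C.-S. Lin, J. Wei, C. Zhao, Sharp estimates for fully bubbling solutions of a $SU(3)$ Toda system, *Geom. Funct. Anal.* 22 (2012), 1591–1635.
- **[MS]** V. B. Matveev, M. A. Salle, *Darboux Transformations and Solitons*, Springer, 1991.
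- **[Z]** L. Zhang, Vanishing estimates for fully bubbling solutions of $SU(n+1)$ Toda systems at a singular source, arXiv:1804.07685.
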